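\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\diff}{\textup{d}}
\newcommand{\expv}{\mathbb{E}}
\newcommand{\var}{\mathbb{V}\textup{ar}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tri}{\mathbb{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A short proof of the convergence rate for sparsely sampled
Gauss--Markov processes under outcome-dependent dropout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sieve maximum likelihood estimator of Aue, H\"ormann and Ofner for
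the drift and diffusion of a linear stochastic differential equation, observed
at two random times per subject under outcome-dependent dropout. Their main
theorem bounds its squared error in weighted norms by
$O_p(\log(N)N^{-(2\beta-1)/(2\beta)})$, where $N$ is the number of subjects and
$\beta$ measures smoothness. We give a short, self-contained proof that uses
neither empirical process theory nor a covering argument. After a small uniform
noise is added to the estimator, the stochastic part of the problem reduces to
Fubini's theorem, Jensen's inequality and the ratio of the volumes of two boxes.
The proof also strengthens the theorem: the bound holds in expectation, is
non-asymptotic, and has no logarithmic factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Functional data analysis treats the measurements on a subject as values of a
random curve. Often only a few values per curve are available, and the classical
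aim is then to recover the mean and covariance functions \citep{yao2005}.
Modeling the curves by a stochastic differential equation (SDE) goes further,
because the coefficients of the equation determine the whole law of the process.
\citet{comte2020} and \citet{denis2021} estimate the drift from independent
paths, and \citet{mohammadi2024} estimate drift and diffusion from sparsely
sampled paths by way of their moments.

Moment estimators are in general biased when follow-up ends because of what has
been observed, as in studies that withdraw an animal once its tumor exceeds a
given size. Such data are missing at random in the sense of \citet{rubin1976},
which suggests working with the likelihood. \citet{aue2026} carry this out for
linear SDEs with time-varying coefficients. Their main result, Theorem~4 of that
paper, gives a convergence rate for a sieve maximum likelihood estimator. Its
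proof follows the empirical process approach to sieves \citep{wong1995,vdv2023}.
It combines a general rate theorem for $M$-estimators, a maximal inequality in
the Bernstein norm, bounds on local bracketing numbers, inverse inequalities for
trigonometric polynomials and two-sided bounds on a Kullback--Leibler
divergence, and it is spread over fourteen lemmas.

The purpose of this paper is to prove that theorem by elementary means. We use
two properties of the model, each verified by calculus: the Hellinger affinity
separates parameters, and the log-likelihood has bounded second differences. An
exponential moment bound for each fixed parameter follows from the first
property. To transfer it to the estimator, we add uniform noise to the estimated
coefficients. The perturbed estimator has a bounded density, so the transfer is
an application of Fubini's theorem. The noise is symmetric, so its effect on the
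log-likelihood is a second difference, and the truncation bias is bounded by a
second difference too. The noise may therefore be as wide as the shortest side
of the sieve, and this removes the logarithm from the rate.

The general devices are known. Risk bounds through the Hellinger affinity go
back to \citet{barron1991} and \citet{li1999}. Their extension to randomized
estimators belongs to PAC-Bayesian theory \citep{catoni2007}, and the first step
of our proof is a special case of Theorem~2.1 in \citet{zhang2006}, which we
derive directly. The idea of randomizing an estimator without bias and expanding
the log-likelihood to second order is used by \citet{barron2008} and
\citet{chatterjee2014}, who round penalized estimators to a lattice. Related
bounds for maximum likelihood estimators are given by \citet{brinda2018} and
\citet{khribch2024}. The model, the estimator and the weighted norms are those
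of \citet{aue2026}, and so is the use of integration by parts to relate these
norms to the transition moments (their Lemma~18). Our contribution is to combine
these ideas into a short proof that relies on none of the results just cited.

Sections~\ref{sec:GM}--\ref{sec:estimation} describe the process, the sampling
scheme and the estimator. Section~\ref{sec:rates} states the results, and
Section~\ref{sec:conclusion} closes with comments on their scope. The complete
proof occupies Appendices~\ref{app:main} and~\ref{app:lemmas}.
Appendix~\ref{app:example}, which the proof does not use, explains why the sieve
has to be constrained.

\section{Gauss--Markov processes}\label{sec:GM}

Let $b_1$, $b_2$ and $\sigma>0$ be continuous functions on $[0,1]$, collected in
the parameter $\theta=(b_1,b_2,\log\sigma)$. Consider the equation
\begin{equation}\label{eq:SDE}
\diff X(t)=\bigl(b_1(t)X(t)+b_2(t)\bigr)\,\diff t+\sigma(t)\,\diff B(t),
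\qquad t\in[0,1],
\end{equation}
driven by a Brownian motion $B$ that is independent of $X(0)$. For $s\le t$, put
\begin{align*}
A(s,t)&=\int_s^t b_1(u)\,\diff u, &
\Phi(s,t)&=e^{A(s,t)},\\
a(s,t)&=\int_s^t\Phi(u,t)\,b_2(u)\,\diff u, &
v(s,t)&=\int_s^t\Phi^2(u,t)\,\sigma^2(u)\,\diff u.
\end{align*}
Variation of constants gives
$X(t)=\Phi(s,t)X(s)+a(s,t)+\int_s^t\Phi(u,t)\sigma(u)\,\diff B(u)$. Hence, given
$X(s)=x$, the variable $X(t)$ is normal with mean $m=\Phi(s,t)x+a(s,t)$ and
variance $v=v(s,t)$. We write $f_\theta(y\mid x,s,t)$ for its density.

\section{Sparse sampling and outcome-dependent dropout}\label{sec:sampling}

A subject is scheduled for measurement at times $T_1<T_2$. These are the order
statistics of two independent uniform variables, independent of $X$, so that
$(T_1,T_2)$ has density $2$ on
\[
\tri=\{(s,t)\colon 0\le s<t\le1\}.
\]
Let $X_1=X(T_1)$ and $X_2=X(T_2)$. The first measurement is always recorded. For
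a fixed threshold $\delta_0\in(-\infty,\infty]$,
\begin{equation}\tag{M}\label{M}
(T_2,X_2)\text{ is recorded if and only if }X_1\le\delta_0.
\end{equation}

\section{Estimation}\label{sec:estimation}

\subsection{Likelihood}

Let $(T_{i1},T_{i2},X_{i1},X_{i2})$, $i=1,\dots,N$, be the variables belonging
to $N$ subjects. Write $m_i$ and $v_i$ for the transition mean and variance
under $\theta$ at $(x,s,t)=(X_{i1},T_{i1},T_{i2})$. The criterion of
\citet{aue2026} is
\[
S_N(\theta)=\frac1N\sum_{i=1}^N
\Bigl\{-\log v_i-\frac{(X_{i2}-m_i)^2}{v_i}\Bigr\}\ind\{X_{i1}\le\delta_0\}.
\]

\subsection{Sieve maximum likelihood estimation}

Expand $\theta=\sum_{k\ge1}\theta_k\varphi_k$, with $\theta_k\in\mathbb{R}^3$,
in the orthonormal basis $\varphi_1=1$, $\varphi_{k+1}(u)=\sqrt2\cos(k\pi u)$.
For constants $C>0$ and $\beta>1$ and a truncation level $M\ge1$, define
\begin{align*}
\Theta&=\{\theta\colon\text{the three entries of $\theta_k$ lie in
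$[-Ck^{-\beta},Ck^{-\beta}]$ for every $k$}\},\\
\Theta_M&=\{\theta\in\Theta\colon\theta_k=0\text{ for }k>M\}.
\end{align*}
We identify $\Theta_M$ with a box in $\mathbb{R}^{3M}$. The estimator
$\widehat\theta=(\widehat b_1,\widehat b_2,\log\widehat\sigma)$ is any
measurable maximizer of $S_N$ over $\Theta_M$.

\begin{remark}
This is the estimator analyzed by \citet{aue2026}. The bound on the coefficients
is not displayed in their definition, but it is imposed in the proof of their
Lemma~10, where the parameter set is specified. Some constraint is necessary,
since otherwise a maximizer need not exist (Appendix~\ref{app:example}).
Remark~\ref{rem:sup} shows that a bound on the supremum norm is already enough
for their rate.
\end{remark}

\section{Convergence rates}\label{sec:rates}

\subsection{Assumptions}

The following are Assumptions~1--3 of \citet{aue2026} in our notation.

\begin{assumption}\label{ass:X}
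The data are generated by \eqref{eq:SDE} with parameter
$\theta_0=(b_{10},b_{20},\log\sigma_0)$ and initial law $N(0,\nu)$, where
$\nu>0$.
\end{assumption}

\begin{assumption}\label{ass:design}
The $N$ subjects are independent, and each is sampled as in
Section~\ref{sec:sampling}, with dropout according to~\eqref{M}.
\end{assumption}

\begin{assumption}\label{ass:beta}
The true parameter $\theta_0$ belongs to $\Theta$.
\end{assumption}

\subsection{Results}

Errors are measured in the weighted norms
\[
\norm{g}_{\textup b}^2=\iint_\tri\frac{1}{t-s}\Bigl(\int_s^t g\Bigr)^2\diff s\,\diff t,
\qquad
\norm{g}_\sigma^2=\iint_\tri\frac{1}{(t-s)^2}\Bigl(\int_s^t g\Bigr)^2\diff s\,\diff t,
\]
which we combine into the distance $d$ given by
\[
d^2(\theta,\theta_0)=\norm{b_1-b_{10}}_{\textup b}^2+\norm{b_2-b_{20}}_{\textup b}^2
+\norm{\sigma^2-\sigma_0^2}_\sigma^2.
\]
The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a positive factor
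that depends only on $(C,\beta,\nu,\delta_0)$, and $\simeq$ means that both
hold.

\begin{theorem}[Risk bound in weighted norms]\label{thm:main}
Under Assumptions~\ref{ass:X}--\ref{ass:beta}, for all $N\ge1$ and $M\ge1$,
\[
\expv\,d^2(\widehat\theta,\theta_0)\lesssim\frac MN+M^{1-2\beta}.
\]
\end{theorem}

Balancing the two terms and applying Markov's inequality gives Theorem~4 of
\citet{aue2026}, without its factor $\log(N)$.

\begin{corollary}[Convergence rate]\label{cor:rate}
Under Assumptions~\ref{ass:X}--\ref{ass:beta}, if $M$ is of exact order
$N^{1/(2\beta)}$, then
\[
\norm{\widehat b_1-b_{10}}_{\textup b}^2+\norm{\widehat b_2-b_{20}}_{\textup b}^2
+\norm{\widehat\sigma^2-\sigma_0^2}_\sigma^2
=O_p\bigl(N^{-(2\beta-1)/(2\beta)}\bigr).
\]
\end{corollary}

The theorem rests on two properties of the log-likelihood ratio of a single
subject,
\[
\ell_\theta=\ind\{X_1\le\delta_0\}\,
\log\frac{f_\theta(X_2\mid X_1,T_1,T_2)}{f_{\theta_0}(X_2\mid X_1,T_1,T_2)}.
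\]
Both hold under Assumptions~\ref{ass:X}--\ref{ass:beta}. We write
$2\Theta=\{2\theta\colon\theta\in\Theta\}$, and define $2\Theta_M$ likewise.

\begin{lemma}[Separation]\label{lem:sep}
There is a constant $c>0$, depending only on $(C,\beta,\nu,\delta_0)$, such that
\[
\expv\,e^{\ell_\theta/2}\le1-c\,d^2(\theta,\theta_0)
\qquad\text{for all }\theta\in2\Theta.
\]
\end{lemma}

\begin{lemma}[Second differences]\label{lem:diff}
We have $\expv\sup_{\theta\in2\Theta}\abs{\ell_\theta}<\infty$, and
\[
\expv\sup_{\theta\in\Theta}\,\abs{\ell_{\theta+h}+\ell_{\theta-h}-2\ell_\theta}
\lesssim\norm{h}_{L^2}^2
\qquad\text{for all }h\in\Theta.
\]
\end{lemma}

Appendix~\ref{app:main} deduces the theorem from the two lemmas, which are
proved in Appendix~\ref{app:lemmas}.

\section{Conclusion}\label{sec:conclusion}

The convergence rate of the sieve estimator follows from a bound on the
Hellinger affinity, a bound on second differences and a comparison of volumes.
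Dropout plays almost no role, because the separation bound only uses subjects
whose first measurement falls in one fixed interval below the threshold.

We have not treated the $L^2$ upper bounds at other truncation levels or the
minimax lower bounds of \citet[Corollary~5 and Theorem~6]{aue2026}, which are
separate statements. Nor do we claim that the rate in Corollary~\ref{cor:rate}
is optimal for the weighted norms.

\begin{thebibliography}{99}

\bibitem[Aue et~al.(2026)]{aue2026}
Aue, A., H\"ormann, S., and Ofner, M. (2026).
Inference for sparsely sampled Gauss--Markov processes under outcome-dependent
dropout. arXiv:2609.23617.

\bibitem[Barron and Cover(1991)]{barron1991}
Barron, A.~R. and Cover, T.~M. (1991).
Minimum complexity density estimation.
\emph{IEEE Transactions on Information Theory}, 37:1034--1054.

\bibitem[Barron et~al.(2008)]{barron2008}
Barron, A.~R., Huang, C., Li, J.~Q., and Luo, X. (2008).
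The MDL principle, penalized likelihoods, and statistical risk.
In \emph{Festschrift for Jorma Rissanen}. Tampere University Press.

\bibitem[Brinda and Klusowski(2018)]{brinda2018}
Brinda, W.~D. and Klusowski, J.~M. (2018).
Finite-sample risk bounds for maximum likelihood estimation with arbitrary
penalties. \emph{IEEE Transactions on Information Theory}, 64:2727--2741.

\bibitem[Catoni(2007)]{catoni2007}
Catoni, O. (2007).
\emph{PAC-Bayesian Supervised Classification: The Thermodynamics of Statistical
Learning}. Institute of Mathematical Statistics.

\bibitem[Chatterjee and Barron(2014)]{chatterjee2014}
Chatterjee, S. and Barron, A.~R. (2014).
Information theoretic validity of penalized likelihood. arXiv:1401.6714.

\bibitem[Comte and Genon-Catalot(2020)]{comte2020}
Comte, F. and Genon-Catalot, V. (2020).
Nonparametric drift estimation for i.i.d.\ paths of stochastic differential
equations. \emph{The Annals of Statistics}, 48:3336--3365.

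\bibitem[Denis et~al.(2021)]{denis2021}
Denis, C., Dion-Blanc, C., and Martinez, M. (2021).
A ridge estimator of the drift from discrete repeated observations of the
solution of a stochastic differential equation.
\emph{Bernoulli}, 27:2675--2713.

\bibitem[Khribch and Alquier(2024)]{khribch2024}
Khribch, E.~M. and Alquier, P. (2024).
Convergence of statistical estimators via mutual information bounds.
arXiv:2412.18539.

\bibitem[Li(1999)]{li1999}
Li, J.~Q. (1999).
\emph{Estimation of Mixture Models}. PhD thesis, Yale University.

\bibitem[Mohammadi et~al.(2024)]{mohammadi2024}
Mohammadi, N., Santoro, L.~V., and Panaretos, V.~M. (2024).
Nonparametric estimation for SDE with sparsely sampled paths: An FDA
perspective. \emph{Stochastic Processes and their Applications}, 167:104239.

\bibitem[Rubin(1976)]{rubin1976}
Rubin, D.~B. (1976).
Inference and missing data. \emph{Biometrika}, 63:581--592.

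\bibitem[van~der Vaart and Wellner(2023)]{vdv2023}
van~der Vaart, A.~W. and Wellner, J.~A. (2023).
\emph{Weak Convergence and Empirical Processes}, second edition. Springer.

\bibitem[Wong and Shen(1995)]{wong1995}
Wong, W.~H. and Shen, X. (1995).
Probability inequalities for likelihood ratios and convergence rates of sieve
MLEs. \emph{The Annals of Statistics}, 23:339--362.

\bibitem[Yao et~al.(2005)]{yao2005}
Yao, F., M\"uller, H.-G., and Wang, J.-L. (2005).
Functional data analysis for sparse longitudinal data.
\emph{Journal of the American Statistical Association}, 100:577--590.

\bibitem[Zhang(2006)]{zhang2006}
Zhang, T. (2006).
From $\varepsilon$-entropy to KL-entropy: Analysis of minimum information
complexity density estimation. \emph{The Annals of Statistics}, 34:2180--2210.

\end{thebibliography}

\appendix

\section{Proof of the main result}\label{app:main}

\textit{Notation.}
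Let $L(\theta)=\frac N2\{S_N(\theta)-S_N(\theta_0)\}$. This is the sum of the
$N$ independent copies of $\ell_\theta$, it is maximized over $\Theta_M$ by
$\widehat\theta$, and $L(\theta_0)=0$. We write $\abs{\cdot}$ for the Euclidean
norm. Since $\beta>1$, the functions in $2\Theta$ are continuous and uniformly
bounded.

We need one fact about the weights (compare \citealp[Lemma~21]{aue2026}). For
$s<u<t$ we have $t-s\ge2\sqrt{(t-u)(u-s)}$, so that
$\int_0^u\int_u^1(t-s)^{-1}\,\diff t\,\diff s\le2\sqrt{u(1-u)}\le1$. By Fubini's
theorem,
\begin{equation}\label{eq:weights}
\iint_\tri\frac1{t-s}\int_s^t\abs{g(u)}^2\,\diff u\,\diff s\,\diff t
\le\norm{g}_{L^2}^2.
\end{equation}
The Cauchy--Schwarz inequality then gives
$\norm{g}_{\textup b}\le\norm{g}_\sigma\le\norm{g}_{L^2}$. As the exponential
function is Lipschitz on bounded sets, it follows that
\begin{equation}\label{eq:dL2}
d(\theta,\theta')\lesssim\norm{\theta-\theta'}_{L^2},
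\qquad\theta,\theta'\in2\Theta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U=\sum_{k\le M}U_k\varphi_k$, where the $3M$ coefficients are uniform on
$[-CM^{-\beta},CM^{-\beta}]$ and independent of each other and of the data. Let
$h=\sum_{k>M}\theta_{0k}\varphi_k$ be the tail of the true parameter. Then
$U\in\Theta_M$, $h\in\Theta$, and Parseval's identity gives
\begin{equation}\label{eq:sizes}
\norm{U}_{L^2}^2+\norm{h}_{L^2}^2\lesssim M^{1-2\beta}.
\end{equation}
We first bound the risk of $\widetilde\theta=\widehat\theta+U$. All expectations
below are finite by the first assertion of Lemma~\ref{lem:diff}.

\smallskip
\emph{Step 1: Volumes.}
Put $G(\theta)=\frac12L(\theta)+cN\,d^2(\theta,\theta_0)$, with $c$ from
Lemma~\ref{lem:sep}. That lemma, independence and $1-x\le e^{-x}$ show that
$\expv\,e^{G(\theta)}\le1$ for each fixed $\theta\in2\Theta$. Let $\Pi$ be the
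uniform distribution on the box $2\Theta_M$. Given the data, $\widetilde\theta$
is uniform on a cube $Q\subset2\Theta_M$, and
\[
\frac1{\Pi(Q)}=\prod_{k=1}^M\Bigl(\frac{2k^{-\beta}}{M^{-\beta}}\Bigr)^3
=2^{3M}\Bigl(\frac{M^M}{M!}\Bigr)^{3\beta}\le e^{3(1+\beta)M}.
\]
Therefore, by Fubini's theorem,
\[
\expv\,e^{G(\widetilde\theta)}
=\expv\Bigl[\frac1{\Pi(Q)}\int_Qe^{G}\,\diff\Pi\Bigr]
\le e^{3(1+\beta)M}\int\expv\,e^{G(\theta)}\,\Pi(\diff\theta)
\le e^{3(1+\beta)M}.
\]
Jensen's inequality gives $\expv\,G(\widetilde\theta)\le3(1+\beta)M$, that is,
\begin{equation}\label{eq:step1}
cN\,\expv\,d^2(\widetilde\theta,\theta_0)
\le3(1+\beta)M-\tfrac12\,\expv L(\widetilde\theta).
\end{equation}

\emph{Step 2: The cost of the noise.}
The noise $U$ is symmetric and independent of the data. Applying
Lemma~\ref{lem:diff} to each subject, conditionally on $U$, we get
\begin{equation}\label{eq:step2}
\expv L(\widehat\theta)-\expv L(\widetilde\theta)
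=-\tfrac12\,\expv\bigl[L(\widehat\theta+U)+L(\widehat\theta-U)-2L(\widehat\theta)\bigr]
\lesssim N\,\expv\norm{U}_{L^2}^2.
\end{equation}

\emph{Step 3: The cost of truncation.}
Since $\theta_0-h\in\Theta_M$, we have $L(\widehat\theta)\ge L(\theta_0-h)$.
Moreover, $\expv L(\theta_0+h)\le0$ by Lemma~\ref{lem:sep} and Jensen's
inequality. Hence, by Lemma~\ref{lem:diff} again,
\begin{equation}\label{eq:step3}
-\expv L(\widehat\theta)
\le-\expv\bigl[L(\theta_0+h)+L(\theta_0-h)-2L(\theta_0)\bigr]
\lesssim N\norm{h}_{L^2}^2.
\end{equation}

Adding \eqref{eq:step2} and \eqref{eq:step3} and using \eqref{eq:sizes} yields
$-\expv L(\widetilde\theta)\lesssim NM^{1-2\beta}$. So \eqref{eq:step1} becomes
$\expv\,d^2(\widetilde\theta,\theta_0)\lesssim M/N+M^{1-2\beta}$. Finally,
$d^2(\widehat\theta,\widetilde\theta)\lesssim M^{1-2\beta}$ by \eqref{eq:dL2}
and \eqref{eq:sizes}, and the triangle inequality completes the proof.
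\end{proof}

\begin{remark}\label{rem:sup}
The proofs of the two lemmas use only that $\Theta$ is a uniformly bounded,
convex and symmetric set of continuous functions containing $\theta_0$. They
therefore apply to any ball $\{\norm{\theta}_\infty\le K\}$ of continuous
functions that contains $\Theta$, with constants depending also on $K$. Suppose
that $S_N$ is maximized over the $M$-term expansions in this ball. In Step~1,
take $\Pi$ uniform on the $M$-term expansions with $\norm{\theta}_\infty\le2K$.
Their coefficients lie in $[-2K,2K]$, so $1/\Pi(Q)\le(2KM^\beta/C)^{3M}$. The
rest of the proof is unchanged and gives the bound $M\log(2M)/N+M^{1-2\beta}$.
Thus the rate of \citet{aue2026} also holds under this weaker constraint.
\end{remark}

\section{Proofs of Lemmas~\ref{lem:sep} and~\ref{lem:diff}}\label{app:lemmas}

Write $\tau=t-s$. A subscript $0$ marks a quantity computed under $\theta_0$,
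and $\Delta$ denotes the value under $\theta$ minus the value under $\theta_0$.
Because the coefficient functions are bounded, we have, uniformly in
$\theta\in2\Theta$ and $(s,t)\in\tri$,
\begin{equation}\label{eq:basic}
\Phi\simeq1,\qquad\abs{\Phi-1}+\abs{a}\lesssim\tau,\qquad v\simeq\tau.
\end{equation}
Given $(T_1,T_2)$, the variable $X_1$ is normal with mean $a_0(0,T_1)$ and
variance $\nu\Phi_0^2(0,T_1)+v_0(0,T_1)$. Since $\nu>0$,
\begin{equation}\label{eq:X1}
\abs[\big]{\expv[X_1\mid T_1,T_2]}\lesssim1,\qquad\var(X_1\mid T_1,T_2)\simeq1.
\end{equation}

\subsection{Separation}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Define $D=D(s,t)\ge0$ by
\[
D^2=\frac{(\Delta A)^2+(\Delta a)^2}{\tau}+\frac{(\Delta v)^2}{\tau^2}.
\]
We show that
\begin{equation}\label{eq:chain}
1-\expv\,e^{\ell_\theta/2}\gtrsim\iint_\tri D^2\,\diff s\,\diff t
\gtrsim d^2(\theta,\theta_0).
\end{equation}

For the first inequality, condition on $(X_1,T_1,T_2)=(x,s,t)$. If $x>\delta_0$,
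then $e^{\ell_\theta/2}=1$. If $x\le\delta_0$, its conditional expectation is
the Gaussian integral
\[
\int\sqrt{f_\theta f_{\theta_0}}\,\diff y
=\Bigl(1-\frac{(\Delta v)^2}{(v+v_0)^2}\Bigr)^{1/4}
\exp\Bigl(-\frac{(\Delta m)^2}{4(v+v_0)}\Bigr)\le e^{-q/4},
\]
where
\[
q=\frac{(\Delta v)^2}{(v+v_0)^2}+\frac{(x\,\Delta\Phi+\Delta a)^2}{v+v_0}.
\]
Let $J$ be the unit interval with right endpoint $\min\{\delta_0,0\}$. On
$J\times\tri$, the density of $(X_1,T_1,T_2)$ is $\gtrsim1$ by \eqref{eq:X1}.
On the same set $q\lesssim1$ by \eqref{eq:basic}, so that $1-e^{-q/4}\gtrsim q$.
Discarding the nonnegative contribution of $x\notin J$, we obtain
\[
1-\expv\,e^{\ell_\theta/2}\gtrsim\iint_\tri\int_Jq\,\diff x\,\diff s\,\diff t.
\]
All norms on $\mathbb{R}^2$ are equivalent, so
$\int_J(x\,\Delta\Phi+\Delta a)^2\,\diff x\gtrsim(\Delta\Phi)^2+(\Delta a)^2$.
Also, $\abs{\Delta\Phi}\gtrsim\abs{\Delta A}$ and $v+v_0\simeq\tau$ by
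\eqref{eq:basic}. Hence $\int_Jq\,\diff x\gtrsim D^2$, as required.

For the second inequality, fix $s$ and regard $A$, $a$ and $v$ as functions of
$t$. Both $a$ and $v$ solve an equation of the form
\[
\dot w=p\,b_1w+g,\qquad w(s)=0,
\]
with $(w,p,g)=(a,1,b_2)$ and $(w,p,g)=(v,2,\sigma^2)$, respectively. Subtracting
the equation for $\theta_0$ gives
$\Delta g=\Delta\dot w-p\,b_1\Delta w-p\,w_0\Delta b_1$. Since $\Delta b_1$ is
the derivative of $\Delta A$, integration by parts yields
\[
\int_s^t\Delta g=\Delta w(t)-p\,w_0(t)\,\Delta A(t)
+p\int_s^t\bigl(\dot w_0\,\Delta A-b_1\,\Delta w\bigr)\,\diff u.
\]
Here $\abs{w_0(t)}\lesssim\tau$ and $\abs{\dot w_0}+\abs{b_1}\lesssim1$. By the
definition of $D$, both $\abs{\Delta A(u)}$ and $\abs{\Delta w(u)}$ are at most
$\sqrt\tau\,D(s,u)$ for $s<u\le t$. The Cauchy--Schwarz inequality therefore
gives
\[
\Bigl(\int_s^t\Delta g\Bigr)^2\lesssim(\Delta w(t))^2
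+\tau^2\Bigl(D^2(s,t)+\int_s^1D^2(s,u)\,\diff u\Bigr).
\]
Divide by $\tau$ when $g=b_2$ and by $\tau^2$ when $g=\sigma^2$, and recall that
$\int_s^t\Delta b_1=\Delta A$. This shows that
\[
\frac1\tau\Bigl(\int_s^t\Delta b_1\Bigr)^2
+\frac1\tau\Bigl(\int_s^t\Delta b_2\Bigr)^2
+\frac1{\tau^2}\Bigl(\int_s^t\Delta(\sigma^2)\Bigr)^2
\lesssim D^2(s,t)+\int_s^1D^2(s,u)\,\diff u.
\]
Integration over $\tri$ proves the second inequality in \eqref{eq:chain}.
\end{proof}

\subsection{Second differences}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Fix $(X_1,X_2,T_1,T_2)=(x,y,s,t)$, and set
\[
R=\frac{y-m}{\sqrt\tau},\qquad V=\frac v\tau,\qquad
F=1+x^2+\frac{(y-x)^2}{\tau}.
\]
Then
\begin{equation}\label{eq:logf}
-2\log f_\theta=\log(2\pi\tau)+\log V+R^2/V.
\end{equation}
By \eqref{eq:basic}, $\abs{m-x}\lesssim(1+\abs x)\tau$, so that $R^2\lesssim F$
and $V\simeq1$ on $2\Theta$. The term $\log(2\pi\tau)$ cancels in $\ell_\theta$,
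and thus $\abs{\ell_\theta}\lesssim F$. Furthermore,
\[
\expv[(X_2-X_1)^2\mid X_1,T_1,T_2]=(m_0-X_1)^2+v_0\lesssim(1+X_1^2)(T_2-T_1).
\]
Together with \eqref{eq:X1}, this gives $\expv[F\mid T_1,T_2]\lesssim1$ and
proves the first assertion.

Now let $\theta\in\Theta$ and $h=(h_1,h_2,h_3)\in\Theta$, and evaluate all
quantities at $\theta+rh\in2\Theta$, where $r\in[-1,1]$. Put
\[
H^2=\frac1\tau\int_s^t\abs{h(u)}^2\,\diff u,\qquad
\xi(u)=\int_u^th_1,\qquad s\le u\le t.
\]
Then $\partial_r\Phi(u,t)=\xi(u)\Phi(u,t)$, $\partial_rb_2=h_2$ and
$\partial_r\sigma^2=2h_3\sigma^2$. So, for $j=1,2$,
\begin{align*}
\partial_r^jm&=x\,\xi(s)^j\Phi(s,t)
+\int_s^t\bigl(\xi^jb_2+j\,\xi^{j-1}h_2\bigr)(u)\,\Phi(u,t)\,\diff u,\\
\partial_r^jv&=\int_s^t(2\xi+2h_3)^j(u)\,\Phi^2(u,t)\,\sigma^2(u)\,\diff u.
\end{align*}
Since $\abs\xi\le\tau H$ and $\int_s^t\abs h^j\le\tau H^j$, these derivatives
are $\lesssim(1+\abs x)\tau H^j$ and $\lesssim\tau H^j$ in absolute value,
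respectively. Consequently,
\[
\abs{\partial_r^jR}\lesssim\sqrt F\,H^j,\qquad
\abs{\partial_r^jV}\lesssim H^j,\qquad j=0,1,2.
\]
Differentiating \eqref{eq:logf} twice and using $V\simeq1$, we find that
$\abs{\partial_r^2\ell_{\theta+rh}}\lesssim FH^2$. By Taylor's theorem,
\[
\sup_{\theta\in\Theta}\,\abs{\ell_{\theta+h}+\ell_{\theta-h}-2\ell_\theta}
\lesssim FH^2.
\]
Finally, $H$ depends on the data only through $(T_1,T_2)$. Hence
$\expv[FH^2]\lesssim\expv H^2\le2\norm{h}_{L^2}^2$ by \eqref{eq:weights}.
\end{proof}

\section{Likelihood estimation without a constraint}\label{app:example}

The following example shows that Corollary~\ref{cor:rate} cannot be stated for
all $\beta>1$ if the coefficients of the estimator are left unrestricted.

\begin{example}[Unbounded likelihood]
Let $1<\beta<3/2$ and let $M$ be of exact order $N^{1/(2\beta)}$. We show that,
with probability tending to one, $S_N$ is unbounded above on the set of all
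$M$-term expansions.

Put $u_N=N^{-1/3}$. Then $Mu_N$ grows like a positive power of $N$, and
$Nu_N^2$ tends to infinity but is $o(M)$. Let
$I=\{i\colon X_{i1}\le\delta_0,\ T_{i2}\le u_N\}$. The event $\{T_2\le u\}$ has
probability $u^2$. So, by \eqref{eq:X1}, with probability tending to one
$\abs I\le M$ and some $i^*\in I$ has $T_{i^*2}\le u_N/2$. We work on this
event.

Take $b_1=0$, and choose $b_2$ in the span of $\varphi_1,\dots,\varphi_M$ so
that $m_i=X_{i2}$ for all $i\in I$. This is almost surely possible. Indeed, for
each of the finitely many candidates for $I$, the determinant of
$(\int_{s_i}^{t_i}\varphi_k)_{i\in I,\,k\le\abs I}$ is analytic in the
endpoints. It is not identically zero, as one sees by letting
$t_i\downarrow s_i$ and using the linear independence of the $\varphi_k$.

Let $P$ be the Chebyshev polynomial of degree $M-1$. The function
\[
\psi(u)=P\bigl(1+\cos(\pi u)-\cos(\pi u_N)\bigr)-2
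\]
lies in the same span. It satisfies $\psi\ge-3$ on $[0,1]$ and $\psi\le0$ on
$[u_N,1]$. On $[0,u_N/2]$, the argument of $P$ exceeds $1$ by at least a
constant times $u_N^2$. Since $P(z)=\cosh((M-1)\operatorname{arcosh}z)$ for
$z\ge1$, it follows that $\psi\ge3N$ on this interval for large $N$.

Now take $\sigma^2=e^{-\lambda\psi}$ with $\lambda>0$. Then
$v_i\le e^{3\lambda}$ for every $i$, and $v_{i^*}\le e^{-3N\lambda}$. The
residuals vanish for $i\in I$. Every other subject with $X_{i1}\le\delta_0$ has
$v_i\ge T_{i2}-\max\{T_{i1},u_N\}>0$, whatever the value of $\lambda$. Thus, as
$\lambda\to\infty$,
\[
NS_N\ge3N\lambda-3(N-1)\lambda-O(1)\longrightarrow\infty.
\]
\end{example}

\end{document}
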